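\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\I}{\mathcal{I}}
\newcommand{\DelayPP}{\mathrm{DelayP}^{\mathrm{poly}}}
\newcommand{\AmDelayPP}{\mathrm{AmDelayP}^{\mathrm{poly}}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\move}{\mathsf{move}}
\newcommand{\steps}{\mathsf{steps}}
\newcommand{\isout}{\mathsf{output}_{?}}
\newcommand{\sol}{\mathsf{solution}}
\newcommand{\Visit}{\mathsf{Visit}}
\SetKwInOut{KwInput}{Input}
\SetKwInOut{KwOutput}{Output}
\SetKwProg{Proc}{procedure}{}{}

\title{Recursive Regularization of Enumeration Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An enumeration algorithm has amortized delay at most $d$ if, for every $i$, its
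$i$th solution appears within $di$ steps. Capelli and Strozecki proved that the
$m$ solutions of such an algorithm can be listed with worst case delay
$O(d\log m)$ by running $O(\log m)$ simulations of it. Polynomial amortized delay
and polynomial delay therefore coincide in polynomial space. We give a simpler
proof of this theorem, based on one recursive procedure whose correctness follows
from counting its calls. The same argument improves the delay to $O(d)$, with
$O(\log m)$ simulations and without any knowledge of $m$.
\end{abstract}

\section{Introduction}

An algorithm that lists a large set can be called efficient in two natural senses.
One may ask for a small \emph{delay}, so that the next solution never takes long to
come~\cite{JYP88}. One may also settle for a small \emph{amortized delay} $d$,
which only promises that the first $i$ solutions take time at most $di$. This
second promise allows very long silences, provided that enough solutions came
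before them.

The usual remedy is to put the solutions in a queue and to release one every $d$
steps. The queue may then hold a constant fraction of all the solutions, which is
typically exponential in the size of the input. Capelli and Strozecki asked whether
this memory is needed~\cite{CS19}, and later proved that it is
not~\cite{CS23,CS}. Their \emph{geometric regularization} takes upper bounds $d$ on
the amortized delay and $K$ on the number $m$ of solutions, and achieves delay
$O(d\log K)$ with $O(\log K)$ simulations of the original
algorithm~\cite[Theorem~6]{CS}. It follows that
$\AmDelayPP=\DelayPP$~\cite[Theorem~7]{CS}.

\subparagraph{Contributions.}
We prove these two statements by a shorter argument. Simulation number $j$ is put
in charge of the solutions whose \emph{rank} lies in $[2^j,2^{j+1})$. Each time it
meets one of them, it lets simulation $j+1$ run for $4d$ steps. Simulation $j+1$
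thus receives $2^j\cdot 4d=2^{j+2}d$ steps, which is enough to reach every rank
below $2^{j+2}$. This count is the whole proof of correctness.

In~\cite{CS}, the simulations are in charge of intervals of \emph{time}. Such an
interval may contain no solution, so each solution pays for all later simulations.
The analysis needs an invariant linking the positions of the simulations to the
solutions already output. It is proved by induction on the execution, and is then
used in a second induction on the intervals. Dispensing with $K$ takes another
algorithm, which copies running simulations. With ranks, the invariant, the bound
$K$ and the copies are all unnecessary. Moreover, a solution now pays for a single
simulation, and the delay drops to $O(d)$.

\subparagraph{Related work.}
The closest work is~\cite{CS23,CS}, also presented in~\cite{Str23}. We take from it
the model and the idea of sharing the solutions among simulations with zones of
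doubling size, where early solutions pay for the progress of later simulations. We
know of no other proof of its main theorem. The logarithmic factor in its delay is
still met as an obstacle in recent work: Manoussakis~\cite{Man26} avoids it, for
maximal cliques, by going back to a large queue.

Our second ingredient is Uno's method~\cite{Uno03} of outputting before or after a
recursive call according to the parity of the depth. The traversal behind it goes
back to Sekanina~\cite{Sek60}. This method is meant for algorithms that already
have a recursion tree with a solution at each node. What we add is a way to give
such a tree, of logarithmic depth, to an arbitrary algorithm with small amortized
delay. The tree is akin to the classical one of queueing theory, where the children
of a customer are those who arrive during that customer's service~\cite{Ken51}.

\subparagraph{Organization of the paper.}
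Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:main} contains the
complete proof of the main theorem, and does not depend on anything that follows
it. Sections~\ref{sec:total} to~\ref{sec:inc} adapt the procedure to the three
refinements studied in~\cite{CS}: total time, unknown delay and incremental delay.
Section~\ref{sec:ram} shows that an implementation on a RAM costs only a constant
factor.

\section{Preliminaries}\label{sec:prelim}

\subparagraph{Enumeration process and delay.}
An \emph{enumeration process} $\I$ is a deterministic computation that outputs
distinct solutions $s_1,\dots,s_m$ at steps $1\le T(1)<\dots<T(m)$. The \emph{rank}
of $s_i$ is $i$. As in~\cite{CS}, the process stops after its last output, so its
\emph{total time} is $T=T(m)$. With $T(0)=0$, its (worst case) \emph{delay} is
$\max_i\,(T(i)-T(i-1))$ and its \emph{amortized delay} is $\max_i T(i)/i$. We
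assume $m\ge1$, since an empty process is detected in one step. Logarithms are in
base $2$, and $O(\log m)$ stands for $O(1+\log m)$.

\subparagraph{Complexity classes.}
An enumeration problem in $\mathrm{EnumP}$ associates with each input of size $n$ a
set of solutions that have size polynomial in $n$ and can be recognized in
polynomial time. In particular, $\log m$ is polynomially bounded. The problem is in
$\DelayPP$ (respectively $\AmDelayPP$) if some random access machine (RAM) lists
its solutions without repetition, in polynomial space and with polynomial delay
(respectively polynomial amortized delay).

\subparagraph{Blackbox oracle access.}
A \emph{regularization scheme} must output each solution of $\I$ exactly once, in
any order. It accesses $\I$ through the following instructions of~\cite{CS}.
\begin{itemize}
\item $\load(\I)$ returns a new simulation $M$ of $\I$, placed at step $0$.
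\item $\move(M)$ advances $M$ by one step, and returns false if $M$ is now past the
  end of $\I$. Moving past the end is allowed and produces no solution.
\item $\steps(M)$ is the current step of $M$.
\item $\isout(M)$ tells whether $\I$ outputs a solution at this step. If it does,
  $\sol(M)$ is that solution.
\end{itemize}
We keep the accounting of~\cite{CS}: an instruction or a counter operation takes
constant time, and a simulation with its counters takes constant space.
Theorems~\ref{thm:classes} and~\ref{thm:ram} are about ordinary RAMs and do not
rely on this convention.

\section{Recursive Regularization}

\subsection{The Scheme}\label{sec:main}

\begin{algorithm}[ht]
  \KwInput{A process $\I$ and an integer $d$ such that $T(i)\le di$ for all $i$.}
  \KwOutput{The solutions of $\I$, with delay $O(d)$.}
  \Proc{$\Visit(j)$}{
    \lIf{$M_j$ \textnormal{does not exist yet}}{$M_j\gets\load(\I)$, $r_j\gets0$}
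    \For{$b\gets1$ \KwTo $4d$}{
      $\move(M_j)$\;
      \If{$\isout(M_j)$}{
        $r_j\gets r_j+1$\;
        \If{$2^j\le r_j<2^{j+1}$}{
          \lIf{$j$ \textnormal{is even}}{output $\sol(M_j)$}
          $\Visit(j+1)$\;
          \lIf{$j$ \textnormal{is odd}}{output $\sol(M_j)$}
        }
      }
    }
  }
  $\Visit(0)$\;
  \caption{Recursive regularization. The variables $M_j$ and $r_j$ are global and
  keep their values from one call to the next, while $b$ is local.}
  \label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $\I$ be an enumeration process with $m$ solutions, and let $d$ be an integer
upper bound on its amortized delay. Algorithm~\ref{alg:main} outputs each solution
of $\I$ exactly once, with worst case delay $O(d)$ and space $O(\log m)$. More
precisely, it never makes more than $8d$ moves without an output, and it creates at
most $\log m+2$ simulations.
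\end{theorem}

We first derive the consequence for complexity classes.

\begin{theorem}[Capelli and Strozecki]\label{thm:classes}
$\AmDelayPP=\DelayPP$.
\end{theorem}

\begin{proof}
Delay $d$ implies $T(i)\le di$, so $\DelayPP\subseteq\AmDelayPP$. Conversely, take
a machine with polynomial space whose amortized delay is bounded by a polynomial
$p(n)$. Apply Algorithm~\ref{alg:main} to its run on the input, with $d=p(n)$. For
each of the at most $\log m+2$ values of $j$, we store a configuration of the
machine and two binary counters $r_j\le m$ and $b\le 4d$. As $\log m$ is
polynomially bounded, this takes polynomial space, and each elementary operation of
the algorithm takes polynomial time. By Theorem~\ref{thm:main}, the delay is
polynomial.
\end{proof}

We now prove Theorem~\ref{thm:main}.

\subparagraph{Explanation of Algorithm~\ref{alg:main}.}
Let the \emph{zone} $Z_j$ be the set of solutions $s_i$ with $2^j\le i<2^{j+1}$.
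The counter $r_j$ is the rank of the last solution met by $M_j$. We say that $M_j$
\emph{accepts} a solution when it meets one that lies in $Z_j$. An accepted
solution is output once and causes one call $\Visit(j+1)$. This call only moves
simulations of index greater than $j$, so $\sol(M_j)$ is unchanged when it returns.
The zones are disjoint and simulations only go forward. Hence no solution is
accepted twice, and the algorithm stops after at most $m+1$ calls.

\subparagraph{Bounding the delay.}
Say that the algorithm is at \emph{level} $j$ while it executes the body of
$\Visit(j)$. It makes at most $4d$ moves before changing level or stopping. Every
change from an even level to an odd level comes with an output: either it is a call
made from an even level, which is just preceded by an output, or it is a return to
an odd level, which is just followed by one. The level starts at $0$ and changes by
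$\pm1$, so the first, third, fifth, \dots\ changes are of this kind. There are thus
at most $8d$ moves, and $O(d)$ operations, before the first output, between two
outputs, and after the last one.

\subparagraph{Space complexity.}
The simulation $M_{j+1}$ is created only if $Z_j$ is nonempty, that is, if
$2^j\le m$. The number of simulations and the height of the recursion stack are
therefore at most $\log m+2$.

\subparagraph{Correctness of Algorithm~\ref{alg:main}.}
We show by induction on $j$ that $M_j$ accepts every solution of $Z_j$. For $j=0$,
we have $Z_0=\{s_1\}$ and $T(1)\le d$, so the initial call is enough. Let $j\ge1$
and assume that $Z_j$ is nonempty. Then $Z_{j-1}$ has exactly $2^{j-1}$ elements,
all of which are accepted by induction. So $\Visit(j)$ is called $2^{j-1}$ times,
and $M_j$ makes
\[
  2^{j-1}\cdot 4d=2^{j+1}d
\]
moves. Each $s_i\in Z_j$ appears at step $T(i)\le di<2^{j+1}d$, and is therefore
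accepted. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Improving the Total Time}\label{sec:total}

Algorithm~\ref{alg:main} runs in total time $O(dm)$, which may be much more than
$T$. Total time $O(T)$ is obtained in~\cite[Theorem~8]{CS} by copying simulations.
We obtain it without copies, by running our recursion on zones of time like those
of~\cite{CS}.

\begin{theorem}\label{thm:total}
Given $d$, a variant of Algorithm~\ref{alg:main} enumerates the solutions of $\I$
with delay $O(d)$, space $O(\log m)$ and total time $O(T)$.
\end{theorem}

\begin{proof}
Let $B=4d$, $W_0=[1,B]$, and $W_j=[2^{j-1}B+1,\,2^jB]$ for $j\ge1$. A \emph{turn}
of $M_j$ is one call $\Visit(j)$. We make three changes.
\begin{enumerate}
\item $M_j$ accepts a solution when $\steps(M_j)\in W_j$.
\item $M_j$ \emph{retires} at the end of its $2^j$th turn. Also, if $\move(M_j)$
  returns false, the turn ends and every $M_k$ with $k\ge j$ retires, whether or
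  not it has been created.
\item A solution accepted by $M_i$ gives a turn to the first $M_j$ with $j>i$ that
  has not retired. If there is none, the recursive call returns immediately. The
  parity tests apply to the depth of the recursion instead of $j$.
\end{enumerate}
These rules take constant time if the created simulations that have not retired are
kept in a doubly linked list. Indices still increase along the recursion stack, and
no solution is accepted twice. The delay is bounded as before, the level being now
the depth.

Suppose that some solution $s$, appearing at a step in $W_j$, is never accepted,
and choose $j$ minimal. The initial turn covers $W_0$, so $j\ge1$. As $s$ appears
after step $2^{j-1}B=2^{j+1}d$, its rank exceeds $2^{j+1}$. The first $2^{j+1}$
solutions thus exist. They appear by step $2^{j+1}d$, so by minimality they are
accepted by simulations of index less than $j$. Now $M_j$ never retires: it would
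meet $s$ before finishing its turns or passing the end of $\I$, and the simulations
of smaller index never get as far as $s$. Hence each of these $2^{j+1}$ solutions
gives a turn to one of $M_1,\dots,M_j$. This is impossible, since these simulations
take at most $2+4+\dots+2^j<2^{j+1}$ turns.

For $j\ge2$, the simulation $M_j$ is created only after $M_{j-1}$ has entered
$W_{j-1}$ without passing the end of $\I$. This forces $2^jB<4T\le Bm$. There are
thus $O(\log m)$ simulations, and those with $j\ge2$ make at most
$\sum_j 2^jB<8T$ moves together. Each of $M_0$ and $M_1$ makes at most $T+1$ moves,
and there are $m+1\le T+1$ calls.
\end{proof}

\subsection{Recursive Regularization with Unknown Delay}\label{sec:unknown}

In this section and the next, we go back to Algorithm~\ref{alg:main} and change
only the length of its loop. Delays are counted in moves. When no bound $d$ is
given, we borrow from~\cite[Theorems~3, 4 and~9]{CS} the idea of a budget governed
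by a convergent series.

\begin{theorem}\label{thm:unknown}
Let $g$ be a computable nondecreasing function from positive integers to positive
integers such that $\sum_{x\ge1}1/g(x)\le1/4$. There is a regularization scheme
that is given no bound on the amortized delay $p$ of $\I$, uses at most $\log m+2$
simulations, and never makes more than $2g(\lceil p\rceil)$ moves without an
output.
\end{theorem}

For every fixed $\varepsilon>0$, one can take $g(x)=O(x\log^{1+\varepsilon}(x+1))$.

\begin{proof}
Say that $M_j$ is \emph{done} once $r_j=2^{j+1}-1$ or $\move(M_j)$ has returned
false, and let $g_j(t)=g(\lceil t/2^{j+1}\rceil)$. A call $\Visit(j)$ now returns
immediately if $M_j$ is done. Otherwise, it repeats the body of the loop until
$M_j$ is done or the number of iterations is at least $g_j(\steps(M_j))$. Since
$p\ge1$, the simulation $M_j$ is done by step $p(2^{j+1}-1)+1\le2^{j+1}p$. Hence a
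call has at most $g(\lceil p\rceil)$ iterations, and the bounds on delay and space
follow as before.

Give step $t$ of $M_j$ the weight $1/g_j(t)$. As $g_j$ is nondecreasing, a call
after which $M_j$ is not done has gone through steps of total weight at least $1$.
Any finite set of steps weighs less than $2^{j+1}\sum_x1/g(x)\le2^{j-1}$. So $M_j$
is done after $\lceil2^{j-1}\rceil$ calls, which is all that the induction of
Section~\ref{sec:main} requires.
\end{proof}

\subsection{Recursive Regularization for Incremental Delay}\label{sec:inc}

\begin{theorem}\label{thm:inc}
Fix an integer $a\ge0$. Given an integer $d$ such that $T(i)\le d\,i^{a+1}$ for all
$i$, one can enumerate the solutions of $\I$ with at most $\log m+2$ simulations
and $O(d\,(i+1)^a)$ moves between outputs number $i$ and $i+1$.
\end{theorem}

\begin{proof}
Let the $k$th call $\Visit(j)$ run its loop until $\steps(M_j)=d(4k)^{a+1}$. After
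$\lceil 2^{j-1}\rceil$ calls, $M_j$ has reached step $d(2^{j+1})^{a+1}$, so the
induction of Section~\ref{sec:main} applies. The $k$th call has $O(dk^a)$
iterations. When it starts, the solutions that caused the $k-1$ previous calls
$\Visit(j)$ have been output. Thus, as long as only $i$ solutions have been output,
every call started so far has $k\le i+1$. The parity argument gives the bound.
\end{proof}

Arguing as for Theorem~\ref{thm:classes}, time $\mathrm{poly}(n)\,i^{a+1}$ for the
first $i$ solutions can be turned into delay $\mathrm{poly}(n)\,(i+1)^a$ while
keeping the space polynomial. This is the nontrivial inclusion
of~\cite[Theorem~11]{CS}.

\section{Implementation on a RAM}\label{sec:ram}

We use the conventions of~\cite[Sections~2 and~6]{CS}. Memory is initially zero,
polynomially bounded bookkeeping integers cost constant time and space, and
outputting a range of registers costs constant time. The input is read-only and
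shared by all simulations. The only point that needs care is that our counters can
be exponentially large. They are compared only with powers of two, so a standard
device suffices: counting down in the skew binary system~\cite{Mye83}.

\begin{lemma}\label{lem:timer}
For every $k\ge0$, there is a data structure, called a $k$-timer, that raises a
flag when it is ticked for the $2^k$th time. It stores $O(k+1)$ integers of value
$O(k+1)$. Its initialization and each tick take a constant number of operations.
\end{lemma}

\begin{proof}
Start with a stack containing $k$, or with an empty stack if $k=0$. If the stack is
empty, a tick raises the flag. Otherwise it pops a value $i$ and, if $i>1$, pushes
$i-1$ twice. This is a depth-first traversal, at one node per tick, of the complete
binary tree with $2^k-1$ nodes. The stack has at most $k$ entries and becomes empty
after exactly $2^k-1$ ticks.
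\end{proof}

\begin{theorem}\label{thm:ram}
Let $I$ be a RAM whose amortized delay and space are bounded by given polynomials
$p(n)$ and $s(n)$. There is a RAM that lists the same $m$ solutions with delay
$O(p(n))$, space $O(s(n)\log m)$ and total time $O(T)$, where $T$ is the total time
of $I$.
\end{theorem}

\begin{proof}
The configurations of a halting run of $I$ are distinct, and each is described by
$O(s(n))$ bits. Hence $\log m=O(s(n))$.

In Algorithm~\ref{alg:main}, replace $r_j$ by a $j$-timer and a $(j+1)$-timer, both
ticked at each solution met by $M_j$. Then $2^j\le r_j<2^{j+1}$ holds exactly when
the first flag is raised and the second is not. In the variant of
Theorem~\ref{thm:total}, give each $M_j$ with $j\ge1$ a $(j-1)$-timer and a
$j$-timer, both ticked at the end of each turn. The first flag tells $M_j$ to start
accepting, and the second tells it to retire.

In both cases, $M_j$ occupies a block of $O(s(n)+j)=O(s(n))$ registers, which holds
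a configuration of $I$, the timers, the loop counter and a constant number of
pointers. Creating $M_j$ amounts to reserving the next free block. A move executes
one step of $I$ with addresses shifted into the block, and a solution is output
directly from the block. Each of these operations takes constant time, so the
bounds of Theorems~\ref{thm:main} and~\ref{thm:total} carry over, with the space
multiplied by $O(s(n))$.
\end{proof}

\section{Conclusion}

Dividing the solutions by rank reduces the theorem of Capelli and Strozecki to a
count of recursive calls. Alternating the outputs then gives the delay of the queue
method, up to a constant factor, with only logarithmically many simulations. Like
geometric regularization, our scheme changes the order of the solutions. This
cannot be avoided by a blackbox scheme with polynomial delay and polynomial
space~\cite[Theorem~13]{CS}. We have not tried to determine the least number of
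simulations that allows delay $O(d)$.

\end{document}
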